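\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\title{\bf The exact range of the Lie derivative construction\\ of bi-Hamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sergyeyev proved that if $\dim\ker P\leq 1$, then the Poisson structures compatible with a Poisson structure $P$ are locally the Lie derivatives $L_\tau(P)$ with $L_\tau^2(P)=L_{\tilde\tau}(P)$. The proof rests on the local triviality of the second Lichnerowicz--Poisson cohomology. We classify all holomorphic Poisson structures with this cohomological property, with no assumption on the rank or on the singularities. They are exactly those whose transverse structure at every point is the Lie--Poisson structure of $0$, $\C$, $\mathfrak{aff}(1)$ or $\mathfrak{sl}_2$. It suffices to test the property outside a set of codimension four. For $\dim\ker P\leq 3$ we further prove that the same list is necessary and sufficient for Sergyeyev's description of the compatible Poisson structures itself.
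\end{abstract}

\section{Introduction}
Since the work of Magri \cite{magri}, a standard way to prove that a Hamiltonian system is integrable has been to find a second invariant Poisson structure $\tilde P$ compatible with the given one, $P$. Lie derivatives $\tilde P=L_\tau(P)$ are natural candidates, see e.g.\ \cite{oevth,dor,smi,pet}, and one would like to know when there are no others.

Sergyeyev \cite{ser} showed that if $P$ has locally constant rank and $\dim\ker P\leq 1$, then $\tilde P$ is a Poisson structure compatible with $P$ if and only if locally
\begin{equation}\label{main}
\tilde P=L_\tau(P),\qquad L_\tau^2(P)=L_{\tilde\tau}(P)
\end{equation}
for some vector fields $\tau$ and $\tilde\tau$. The input is a theorem of Lichnerowicz \cite{li}: under these assumptions every bivector $B$ with $[B,P]=0$ is locally a Lie derivative of $P$. An extension to $\dim\ker P>1$ was left open in \cite{ser}. The sequel \cite{ser2} treats nondegenerate operators in infinite dimension.

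At singular points the second cohomology has been computed for particular classes of structures. These include the linear semisimple ones \cite{conn}, plane structures \cite{mon}, weighted homogeneous Jacobian structures in dimension three \cite{pich}, and log symplectic structures that are holonomic or have normal crossings \cite{ps,mps}. All these results start from a hypothesis on the singularities. Here we go in the opposite direction and derive the singularities from the cohomology.

We work in the holomorphic category. Call $P$ {\em elementary} at a point if its transverse structure there is the Lie--Poisson structure of $0$, $\C$, $\mathfrak{aff}(1)$ or $\mathfrak{sl}_2$. The first two cases make up the class considered in \cite{ser}. Our main result, Proposition~\ref{class} below, says that {\em all solutions of $[B,P]=0$ are locally Lie derivatives of $P$ if and only if $P$ is elementary everywhere}. By Proposition~\ref{literal}, if $\dim\ker P\leq 3$, then {\em the description (\ref{main}) is valid at every point if and only if $P$ is elementary everywhere}. Sufficiency follows easily from known computations. The new part is necessity, which to our knowledge has not been proved before.

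Several tools come from earlier work. The use of the modular vector field along degeneracy loci goes back to Gualtieri and Pym \cite{gp,pym}. Delta functions supported where this field vanishes appear in Pym and Schedler \cite{ps}. The distinction between singular sets of codimension two and three for structures of corank one is also basic in \cite{dppt}.

\section{Basic definitions}\label{defs}
Let $P$ be a Poisson bivector on a connected complex manifold $M$ of dimension $n$. All objects are holomorphic unless stated otherwise, and $\cO$ is the ring of germs of functions at the point under discussion. We write $X_h=\{h,\cdot\}$, and call a vector field $\eta$ {\em Poisson} if $L_\eta(P)=0$.

A bivector $B$ is a {\em cocycle} if its Schouten bracket $[B,P]$ vanishes. It is {\em exact} if $B=L_\tau(P)$ for some $\tau$. We consider two properties of $P$ at a point:
\begin{itemize}
\item[(H)] every germ of a cocycle is exact;
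\item[(C)] every germ of a Poisson bivector compatible with $P$ is exact.
\end{itemize}
Clearly (H) implies (C).

By the splitting theorem \cite{wei}, near any point $P$ is the product of a symplectic structure and a structure $P_N$ that vanishes at this point. The latter lives on a {\em slice} $N$ of dimension $\dim\ker P$ and is called the transverse structure. Both (H) and (C) pass from $P$ to $P_N$. Indeed, a cocycle or a compatible Poisson bivector $B$ on $N$ remains one on the product. If $B=L_\tau(P)$, then $B=L_{\tau_N}(P_N)$, where $\tau_N$ is the $N$-component of $\tau$ along a slice. Conversely, (H) passes from $P_N$ to $P$ by the Poincar\'e lemma in the symplectic variables.

Where the rank is locally constant we have $P_N=0$, so (C) forces $\dim\ker P\leq 1$ there. Write $n=2m$ or $n=2m+1$. From now until Section~\ref{res} we may therefore assume that $P^m\not\equiv0$. Let $\Sigma$ be the zero set of $P^m$, and let $\mu$ be a local volume form. Put
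$$
f=\iota_{P^m}\mu\quad(n\mbox{ even}),\qquad \theta=\iota_{P^m}\mu\quad(n\mbox{ odd}).
$$
The one-form $\theta$ is integrable and defines the symplectic foliation outside $\Sigma$. Its coefficients generate the ideal $J$ of submaximal Pfaffians of $P$. The {\em modular vector field} $Z$ is defined by $Z(h)=\dv_\mu X_h$. For even $n$ it equals $-X_{\log f}$.

Put $\Sigma'=\Sigma$ for odd $n$, and $\Sigma'=\{f=0,\ df=0\}$ for even $n$. In both cases $\Sigma'$ is the locus where a skew-symmetric matrix of size $2m+1$ has rank less than $2m$. For even $n$ this is the matrix of $P+\p_s\wedge Z$ on $M\times\C$, see \cite{gp} and \cite[Theorem 3.1]{pym}. Hence
\begin{equation}\label{height}
\mbox{every irreducible component of $\Sigma'$ has codimension at most $3$.}
\end{equation}

A component $Y$ of $\Sigma$ or $\Sigma'$ is a union of symplectic leaves. Take a smooth point of $Y$ that lies on no other component and at which the rank of $P$ is maximal along $Y$. The slice at this point meets $Y$ in a submanifold of the same codimension, on which $P_N$ vanishes. We call it a {\em general slice along $Y$} and keep the letters $P$, $Y$, $n$, $m$ for it. We are free to move its origin along $Y$. If $I$ is the ideal of $Y$, then $f$, or the coefficients of $\theta$, lie in $I^m$.

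\section{Which singular points are harmless?}
The two singular elementary structures are
\begin{equation}\label{models}
x\,\p_x\wedge\p_y,\qquad x_1\p_2\wedge\p_3+x_2\p_3\wedge\p_1+x_3\p_1\wedge\p_2 .
\end{equation}
If $n$ is even and $f=0$, $df\neq0$ at a point, then the transverse structure there is the first one. Indeed, on the slice $f$ vanishes to order at least $m$, so $m=1$. Taking $f$ as the coordinate $x$ and changing $y$ gives the normal form.

\begin{prop}\label{suff}
If $P$ is elementary at a point, then (H) holds there. A germ $\tilde P$ at this point is a Poisson bivector compatible with $P$ if and only if (\ref{main}) holds for some $\tau$ and $\tilde\tau$.
\end{prop}
{\em Proof.} It suffices to check (H) on the slice. In dimensions $0$ and $1$ there are no bivectors. For the first structure in (\ref{models}) we have
$$
(g_0(y)+xg_1(x,y))\,\p_x\wedge\p_y=L_\tau(P),\qquad \tau=g_0\p_x-\Bigl(\int g_1\,dy\Bigr)\p_y .
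$$
For the second one, (H) is the convergent form of Whitehead's lemma \cite{conn}, see also \cite{dz}. By \cite[Proposition 1]{ser}, $L_\tau(P)$ is a Poisson bivector, necessarily compatible with $P$, if and only if $L_\tau^2(P)$ is a cocycle. Applying (H) to $\tilde P$ and to $L_\tau^2(P)$ gives the last claim. $\square$

\medskip
For instance, let $P$ be the second structure in (\ref{models}), and put
$$
\tau_a=\tfrac12\sum_i(a_i-a_1-a_2-a_3)\,x_i\p_i,\qquad a\in\C^3 .
$$
Then $L_{\tau_a}$ multiplies the $i$th term of $P$ by $a_i$. So (\ref{main}) holds with $\tau=\tau_a$ and $\tilde\tau=\tau_{(a_1^2,a_2^2,a_3^2)}$. This is the second Poisson structure of the Euler top, near an equilibrium at which $\dim\ker P=3$.

\section{Degeneration along a hypersurface}
\begin{lem}\label{divisor}
Let $Y$ be a component of $\Sigma$ of codimension one, and let (C) hold on a dense open subset of $Y$. Then $n$ is even and $f$ has a simple zero along $Y$.
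\end{lem}
{\em Proof.} In a general slice write $Y=\{y=0\}$ and $P=y^kP'$, where $k\geq1$ and $P'|_Y\not\equiv0$. We show that $n=2$ and $k=1$. On $Y$ we have $L_\tau(P)=k\,\tau(y)\,y^{k-1}P'$. Thus the values of exact bivectors at a point of $Y$ span a space of dimension at most one, and this space is zero if $k\geq2$.

There is a Poisson vector field $V$ with $V|_Y\not\equiv0$, $V(y)=0$ and $X_y\in\cO V$. If $X_y\neq0$, take $V=y^{-j}X_y$ with $j$ maximal. If $X_y=0$, take $V=X_{q/y^k}$ for a suitable coordinate $q$. Move the origin to a point where $V\neq0$, and choose coordinates that include $y$ and satisfy $V=\p_t$. Then
$$
P=\p_t\wedge U+\bar P,
$$
where $U$ and $\bar P$ involve only the other $n-1$ coordinates. The bivector $\bar P$ is Poisson and has $y$ as a Casimir function. For every vector field $W$ in these $n-1$ coordinates with $L_W(\bar P)=0$, the bivector $\p_t\wedge W$ is Poisson and compatible with $P$.

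Suppose that $\bar P=y^l\bar P'$ with $\bar P'|_Y\not\equiv0$. Then we can take $W=\bar P'dg$ for any function $g$, as this is the Hamiltonian field of $g/y^l$. At a general point of $Y$ these fields span a space of dimension at least two, which contradicts (C). So $\bar P=0$ and every $W$ is allowed. This forces $n-1=1$ and $k=1$. $\square$

\begin{lem}\label{normal}
Let $n$ be even, let $f$ be reduced, and let $\Sigma$ be normal at a point $o$. If $P$ itself is exact near $o$, then $df(o)\neq0$.
\end{lem}
{\em Proof.} At smooth points of $\Sigma$ we have the first normal form in (\ref{models}). There the residue of the two-form $P^{-1}$ is, up to sign, a closed one-form $\alpha$ on $\Sigma$ that vanishes on the leaves and satisfies $\alpha(Z)=1$.

Let $L_\tau(P)=P$. Then $\tau$ is tangent to $\Sigma$ and $L_\tau\alpha=-\alpha$, so $\alpha=dh$ with $h=-\alpha(\tau)$. By normality, $h$ extends to a function near $o$ in $M$. As $dh$ vanishes on the leaves in $\Sigma$, we have $X_h=f\xi$ for a vector field $\xi$. Therefore on $\Sigma$
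$$
1=Z(h)=\dv(f\xi)=\xi(f),
$$
and the result follows. $\square$

\section{Degeneration in codimension two}\label{two}
Throughout this section $P$ is a general slice along a component $Y$ of $\Sigma'$ of codimension two. We use coordinates $(x,y,t_1,\dots,t_{n-2})$ with $I=(x,y)$. For even $n$ the function $f$ is reduced and lies in $I^2$. For odd $n$ the coefficients of $\theta$ have no common factor. Both facts persist in the ring of formal series.

We need the formal Jordan decomposition of a vector field $\xi$ that vanishes on $Y$. In suitable formal coordinates with $I=(x,y)$, its semisimple part is
$$
S=w_1x\p_x+w_2y\p_y .
$$
A tensor killed by $L_\xi$ is killed by $L_S$. If $L_\xi\theta\in\cO\theta$, then some unit multiple of $\theta$ is an eigenvector of $L_S$. We call the eigenvalues of $L_S$ {\em weights}.

Suppose that $Z\neq0$ at the origin. Then we can take $\xi=X_h$ with $Z(h)\neq0$. In this case $L_S(P)=0$ and $w_1+w_2\neq0$. Using the coordinate volume form, we see that
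\begin{equation}\label{weight}
\mbox{a unit multiple of $f$, or of $\theta$, has weight $w_1+w_2$.}
\end{equation}

Suppose instead that $Z$ vanishes on $Y$. Then we can construct cocycles as follows. Given $\phi(t)$, put $u=\phi/(xy)$. Let $\xi$ be a vector field that vanishes on $Y$. The part of the Laurent series of $\xi(u)$ with negative powers of both $x$ and $y$ is $-u\,(\dv\xi)|_Y$. For the Hamiltonian fields of the coordinates this part is zero, because $Z|_Y=0$. Hence
\begin{equation}\label{split}
X_u=\xi_1-\xi_2,
\end{equation}
where $\xi_1$ is holomorphic for $x\neq0$ and $\xi_2$ is holomorphic for $y\neq0$. To be definite, let $\xi_1$ collect the terms with nonnegative powers of $y$.

The bivectors $L_{\xi_1}(P)$ and $L_{\xi_2}(P)$ agree where both are defined. By Hartogs' theorem they extend across $Y$ to a cocycle $B_\phi$. For normal crossings divisors, compare the smoothing bivectors in \cite{mps}. If $B_\phi=L_\tau(P)$, then $\eta_i=\xi_i-\tau$ are Poisson vector fields on $\{x\neq0\}$ and $\{y\neq0\}$ respectively, and
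\begin{equation}\label{eta}
X_u=\eta_1-\eta_2 .
\end{equation}

\begin{lem}\label{even}
If $n$ is even, then (H) fails at points of $Y$ arbitrarily close to the origin.
\end{lem}
{\em Proof.} Assume first that $Z|_Y\not\equiv0$, and move the origin so that (\ref{weight}) holds. We claim that the part of $f$ quadratic in $x,y$ has nonzero discriminant.

If $w_1=w_2$, then $f$ is a quadratic form in $x,y$, and the claim holds because $f$ is reduced. Let $w_1\neq w_2$. The exponents $(i,j)$ of the monomials $x^iy^j$ in $f$ lie on a line through $(1,1)$, along which $i+j$ is not constant. They also satisfy $i+j\geq2$. After exchanging $x$ and $y$ if necessary, all of them except $(1,1)$ have $i\geq2$. As $x^2$ does not divide $f$, the quadratic part is a nonzero multiple of $xy$.

By the Morse lemma with parameters, $f=xy$ in suitable coordinates at nearby points of $Y$. Both branches of $\Sigma$ are unions of leaves, so $X_{\log x}\wedge X_{\log y}$ is a holomorphic cocycle. Outside $\Sigma$ it corresponds to the two-form $d\log x\wedge d\log y$, which has a nonzero period. Hence this cocycle is not exact.

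Now assume that $Z|_Y=0$, and suppose that $B_1$ is exact. The one-forms $\gamma_i=P^{-1}\eta_i$ are closed. By (\ref{models}) they have logarithmic poles along $\Sigma\setminus Y$, with locally constant residues. By (\ref{eta}) we have $\gamma_1-\gamma_2=du$, so the residues agree. They are thus equal to a constant $c_j$ on each local branch $f_j=0$ of $\Sigma$.

Subtracting $\sum c_j\,df_j/f_j$, we can make $\gamma_1$ holomorphic for $x\neq0$ and $\gamma_2$ holomorphic for $y\neq0$. This is impossible, since $du$ contains the term $-dx/(x^2y)$. $\square$

\medskip
In odd dimension we shall use the following observation twice.

\begin{lem}\label{mono}
Let $S\neq0$. Suppose that a formal one-form $\theta$ is an eigenvector of $L_S$, and that its coefficients lie in $I^2$ and have no common factor. Then $w_1/w_2$ is a positive rational number.
\end{lem}
{\em Proof.} Expand $\theta$ into terms $c(t)x^iy^j\omega$, where $\omega$ is $dx/x$, $dy/y$ or $dt_l$. The exponents $(i,j)$ lie on a line $iw_1+jw_2=\mathrm{const}$. If the claim is false, the lattice points of this line are totally ordered componentwise.

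Neither $x$ nor $y$ divides $\theta$, so the smallest exponent that occurs is at most $(1,1)$. As the coefficients lie in $I^2$, it equals $(1,1)$ and occurs only with the $dt_l$. All other exponents have, say, $i\geq2$. But then $x$ divides $\theta$. $\square$

\begin{lem}\label{odd}
If $n$ is odd and $n\geq5$, then (H) fails at the origin.
\end{lem}
{\em Proof.} We first show that $Z|_Y=0$. Otherwise (\ref{weight}) holds at some point of $Y$. As $m\geq2$, Lemma~\ref{mono} applies, and after rescaling $S$ we have $w_1\geq w_2>0$. The coefficient of $dx$ has weight $w_2$ and lies in $I^2$, so it vanishes.

If $w_1>w_2$, the other coefficients have weight less than $2w_1$, so they are divisible by $y$. If $w_1=w_2$, then $\theta=\sum c_l\,dt_l$, where the $c_l$ are quadratic forms in $x,y$. Integrability gives $\theta\wedge\p_x\theta=\theta\wedge\p_y\theta=0$, so the ratios of the $c_l$ depend on $t$ alone. In both cases $\theta$ has a common factor, which is a contradiction.

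Suppose now that all $B_\phi$ are exact. We show that $\phi$ is then controlled by finitely many functions of one variable, and that this is impossible. The last step is Kolmogorov's comparison of spaces of analytic functions \cite{kol}.

Rescale $t$ so that our chart contains the ball $|t|\leq1$. Let $\mathcal E$ be the Hilbert space of square integrable holomorphic functions $\phi$ on the open ball. For each large $k$, consider the pairs $(\phi,\tau)$ such that $\tau$ is square integrable on the polydisc $U_k$ of radius $1/k$ and $L_\tau(P)=B_\phi$. They form a Hilbert space, and the projections of these spaces cover $\mathcal E$. By Baire's theorem and the open mapping theorem, one projection is onto and has a bounded linear right inverse. So on a fixed $U_k$ we may assume that $\eta_1$ and $\eta_2$ depend linearly and continuously on $\phi$.

Let $K\subset U_k$ be a sphere $\{|x|^2+|y|^2=r^2,\ t=0\}$. Cover $K$ by finitely many open sets $W_\alpha$. We take each of them relatively compact in a polydisc $\tilde W_\alpha$ with Darboux coordinates $(q,p,c)$, where $c$ is the Casimir coordinate, on which one of the two fields, $\eta_{i(\alpha)}$, is defined. On $\tilde W_\alpha$ we have
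$$
\eta_{i(\alpha)}=X_{h_\alpha}+\psi_\alpha(c)\,\p_c,\qquad h_\alpha|_{q=p=0}=0 .
$$
Put $v_{\alpha\beta}=(i(\beta)-i(\alpha))\,u-h_\alpha+h_\beta$. By (\ref{eta}),
$$
X_{v_{\alpha\beta}}=\psi_\alpha\p_{c_\alpha}-\psi_\beta\p_{c_\beta}.
$$

Cover each $\overline W_\alpha\cap\overline W_\beta$ by finitely many Darboux polydiscs, each relatively compact in a larger one inside $\tilde W_\alpha\cap\tilde W_\beta$. On such a polydisc, integration along the leaves recovers $v_{\alpha\beta}$ from $X_{v_{\alpha\beta}}$ and from the restriction of $v_{\alpha\beta}$ to the $c$-axis. Let $\chi_1,\dots,\chi_l$ be all these restrictions together with the $\psi_\alpha$. Each $\chi_j$ is a holomorphic function on a disc and depends linearly and continuously on $\phi$. There are smaller concentric discs $\Delta_j$ such that
$$
\sup_{W_\alpha\cap W_\beta}|v_{\alpha\beta}|\leq C\max_j\sup_{\Delta_j}|\chi_j| .
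$$
Here and below $C$ denotes constants independent of $\phi$.

The \v Cech cocycle $v_{\alpha\beta}$ is cohomologous to the one defined by $u$. Let $\rho_\beta$ be a smooth partition of unity near $K$ subordinate to the $W_\beta$. The form $\sum_\beta v_{\alpha\beta}\bar\p\rho_\beta$ does not depend on $\alpha$. For $|t|\leq\epsilon$, with $\epsilon<1$ small, the residue formula gives
$$
\phi(t)=\pm\frac1{(2\pi i)^2}\int_{K+(0,0,t)}\ \sum_\beta v_{\alpha\beta}\,\bar\p\rho_\beta\wedge dx\wedge dy .
$$
Consequently
\begin{equation}\label{est}
\sup_{|t|\leq\epsilon}|\phi|\leq C\max_j\sup_{\Delta_j}|\chi_j| .
\end{equation}

There are at least two variables $t$, so the polynomials of degree at most $d$ form a space of dimension greater than $d^2/2$. Hence there is such a polynomial $\phi\neq0$ for which every $\chi_j$ vanishes at the centre of its disc to order $L=\lfloor d^2/(2l)\rfloor$. By the Schwarz lemma, the right-hand side of (\ref{est}) is at most $C\varkappa^L\|\phi\|$, with a fixed $\varkappa<1$. On the other hand, the maximum principle on complex lines gives
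$$
\|\phi\|\leq C\epsilon^{-d}\sup_{|t|\leq\epsilon}|\phi| .
$$
Thus $1\leq C\epsilon^{-d}\varkappa^L$, which is false for large $d$. $\square$

\medskip
For $n=3$ there is only one variable $t$, and a different argument is needed. It gives a stronger conclusion.

\begin{lem}\label{three}
If $n=3$, then (C) fails at points of $Y$ arbitrarily close to the origin.
\end{lem}
{\em Proof.} Assume that (C) holds at all points of $Y$ near the origin. Contraction with $\mu$ identifies the Poisson bivectors compatible with $P$ with the one-forms $\theta'$ such that $\theta+\lambda\theta'$ is integrable for all $\lambda$. An exact one has the form
\begin{equation}\label{ex3}
\theta'=L_\tau\theta+g\theta
\end{equation}
for some function $g$. Let $A$ be the sheaf of vector fields $\xi$ with $\theta(\xi)=0$. It is reflexive of rank two, hence free at a general point of $Y$, and $P$ generates $\wedge^2A$ there.

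\smallskip
{\em Step 1: all fields in $A$ vanish on $Y$.} Otherwise we move the origin and straighten such a field to $\p_t$. The foliation is then pulled back from the $(x,y)$-plane. After a change of $t$ we get $P=\p_t\wedge V(x,y)$ with $V(0)=0$. Every $\p_t\wedge W(x,y)$ is a compatible Poisson bivector. If it is exact, restriction to $t=0$ gives $W=[\zeta,V]+gV$ for a plane vector field $\zeta$ and a function $g$.

Let $\Lambda$ be the linear part of $V$. If $\Lambda$ is singular, some constant $W$ is not of this form. If $\Lambda$ is invertible and $W$ is linear, then $\zeta(0)=0$. So $W$ lies in the span of $\Lambda$ and of the commutators with $\Lambda$, which has dimension at most three. Some linear $W$ is again missed.

This proves the claim. As $P$ generates $\wedge^2A$, the coefficients of $\theta$ lie in $I^2$.

\smallskip
{\em Step 2: there are few integrating factors} (cf.\ \cite{cm}). Let $\cG$ be the space of germs $G$ with $G\,d\theta=dG\wedge\theta$. We claim that $\cG/(\cG\cap I^N)$ has at most countable dimension for every $N$. Note that the ratio of two nonzero elements of $\cG$ is a meromorphic first integral of $\theta$.

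Suppose first that no such ratio has indeterminacy at the origin, so that each ratio or its inverse is holomorphic. A holomorphic first integral $R$ satisfies $dR\in\cO\theta$, so it is constant on $Y$. Hence any two elements of $\cG$ of the same order along $Y$ have a nontrivial linear combination of higher order. The quotient then has dimension at most $N$.

Suppose next that some ratio $R$ has indeterminacy, necessarily along $Y$. Restrict everything to a plane through the origin that is transverse to $Y$ and not invariant. Blow up points of this plane until $R$ is nonconstant on an exceptional curve $\Gamma$. Fix $G_0\in\cG\setminus\{0\}$. Near a general point of $\Gamma$, each $G/G_0$ is a meromorphic function of $R$. So the map $G\mapsto(G/G_0)|_\Gamma$ is well defined. It is injective, because the zero set of a nonzero $G$ is invariant and cannot contain our plane.

The image consists of rational functions on $\Gamma$ whose poles lie in a fixed finite set, namely on the other components of the divisor of $G_0$. Thus $\cG$ has at most countable dimension.

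\smallskip
{\em Step 3: some $\xi\in A$ has a nonnilpotent linear part at a point of $Y$.} Suppose not. For $\xi\in A$ write $L_\xi(P)=g_\xi P$. At each point of $Y$, the lowest Taylor term of $P$ is an eigenvector of the linear part of $\xi$, with eigenvalue $g_\xi$. So $g_\xi|_Y=0$.

For every function $g$ the bivector $gP$ is Poisson and compatible with $P$. Hence $gP=L_\tau(P)$ for some $\tau$. Then $L_\tau\theta\in\cO\theta$, and contracting $\theta\wedge d\theta=0$ with $\tau$ gives $\theta(\tau)\in\cG$.

Choose $N$ with $I^N\subset I^2J$. If $\theta(\tau)\in I^N$, then $\tau=\xi+\zeta$, where $\xi\in A$ and the coefficients of $\zeta$ lie in $I^2$. As $L_\zeta$ raises the order along $Y$, we get $g|_Y=0$. So the linear map $\tau\mapsto g|_Y$, which is onto $\C\{t\}$, factors through a subspace of $\cG/(\cG\cap I^N)$. This contradicts Step 2, since $\C\{t\}$ has uncountable dimension.

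\smallskip
{\em Step 4: a normal form.} Move the origin to a point given by Step 3. By Lemma~\ref{mono}, the ratio of the two transverse eigenvalues of $\xi$ is a positive rational number at all nearby points of $Y$, so it is constant. Multiplying $\xi$ by a unit, we make these eigenvalues coprime integers $a\geq b>0$ along $Y$.

By the Poincar\'e--Dulac theorem with a parameter, there are holomorphic coordinates in which
$$
\xi=E+\mathcal N,\qquad E=ax\p_x+by\p_y,
$$
where $\mathcal N$ is nilpotent and of weight zero with respect to $E$. (Convergence holds because, for $0\leq k\leq a$ and large $N$, the operator $\xi-k$ on $I^N$ has the inverse $\int_{-\infty}^0e^{-ks}\exp(s\xi)^*\,ds$.) After changing $\mu$, the form $\theta=p\,dx+q\,dy+c\,dt$ is homogeneous with respect to $E$. Then $L_{\mathcal N}\theta$ is $\theta$ times a function of $t$, and this function is zero by nilpotency.

If $\mathcal N\neq0$, then $b=1$, and near a general point of $Y$ we can arrange that $\mathcal N=y^a\p_x$. Now $L_{\mathcal N}\theta=0$ shows that $p$ and $c$ do not depend on $x$, so they are divisible by $y^2$. Next, $\theta(\xi)=0$ shows that $y$ divides $q$. This gives a common factor, so $\mathcal N=0$ and $\theta(E)=0$. Therefore
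\begin{equation}\label{hom}
\theta=h\,(ax\,dy-by\,dx)+c\,dt,
\end{equation}
where $h$ has some weight $\kappa$ and $c$ has weight $\kappa+a+b$. Here $h\neq0$ since $\theta$ has no common factor, and $\kappa>0$ since $h\in I$.

\smallskip
{\em Step 5: counting.} Let $d_k$ be the number of monomials in $x,y$ of weight $k$. Every form $\theta'$ of the shape (\ref{hom}) with the same $\kappa$ is integrable, because $\iota_E(\theta'\wedge d\theta')=0$. So all of them satisfy (\ref{ex3}). Taking homogeneous components, we may assume that $\tau$ and $g$ have weight zero. We can then absorb $g$ by adding to $\tau$ a multiple of $E$.

Thus $\tau\mapsto L_\tau\theta$, a first order differential operator in $t$ acting on $1+d_a+d_b$ functions, attains $d_\kappa+d_{\kappa+a+b}$ arbitrary functions. Comparing the dimensions of jet spaces gives
$$
d_\kappa+d_{\kappa+a+b}\leq1+d_a+d_b .
$$
The right-hand side is $5$ for $a=b=1$, $4$ for $a>b=1$, and $3$ for $b>1$. If $d_\kappa\geq2$, the left-hand side is at least $6$, $5$ and $4$ respectively. Hence $d_\kappa=1$. Near a general point of $Y$, $h$ is then a unit in $t$ times $x^iy^j$, with $i<b$ and $j<a$.

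Put $z=x^b/y^a$. The only monomials that can occur in $c$ are $z^kx^{i+1}y^{j+1}$ with $|k|\leq1$. Therefore
$$
\theta=-\frac{xyh}{z}\,\bigl(dz-(r_0(t)+r_1(t)z+r_2(t)z^2)\,dt\bigr).
$$
If $r_0=r_2=0$, then $h$ divides $\theta$. So, exchanging $x$ and $y$ if necessary, we may assume that $r_2\not\equiv0$. Let $z_0(t)$ be a solution of this Riccati equation, with $z_0=0$ if $r_0=0$. The function $1/(z-z_0)$ satisfies a linear equation. Hence $\theta/G$ is closed for
$$
G=e(t)\,xyh\,(z-z_0)^2/z,
$$
where $e$ is a suitable unit. By our choices $G$ is holomorphic, and it has weight $\kappa+a+b$.

The forms $\theta+\lambda\,dG=G\,(\theta/G+\lambda\,dG/G)$ are integrable, so $\theta'=dG$ satisfies (\ref{ex3}). Dividing by $G$, we get
$$
dG/G\equiv d\bigl(\theta(\tau)/G\bigr)\pmod\theta .
$$
Integrate this over an orbit of the circle action $(e^{ias}x,e^{ibs}y,t)$ on which $G\neq0$. The orbit is tangent to $\ker\theta$, so the right-hand side gives zero. The left-hand side gives $2\pi i(\kappa+a+b)\neq0$. This contradiction completes the proof. $\square$

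\medskip
For example, the Poisson structure with $\theta=x^2dt+2xy\,dy-y^2dx$ survives until the last paragraph of the proof. A compatible structure that is not a Lie derivative of it is given by $\theta'=x\,dx$.

\section{Degeneration in codimension three}
We use three known results.
\begin{itemize}
\item[(i)] A germ of an integrable one-form whose zero set has codimension at least three is a unit times $df$ for some function $f$, see Malgrange \cite{mal}.
\item[(ii)] Let $f$ be a function germ with Milnor fibres $F_c$, and let $b=\dim H^2(F_c,\C)$. There are germs of closed three-forms $\nu_1,\dots,\nu_b$ with $df\wedge\nu_j=0$ such that the classes of $\nu_j/df$ are a basis of $H^2(F_c,\C)$ for small $c\neq0$. This is due to Hamm, see \cite[Theorems 1 and 2.3]{bs}.
\item[(iii)] If the ideal $J$ of submaximal Pfaffians of a skew-symmetric matrix of odd size has height three, then $\cO/J$ is Gorenstein \cite{be} and $\cO/J^2$ is Cohen--Macaulay \cite{her}.
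\end{itemize}

\begin{lem}\label{codim3}
Let $n$ be odd and let all components of $\Sigma$ have codimension three. Suppose that on a dense open subset of $\Sigma$ either (H) holds, or (C) holds and $\dim\ker P=3$. Then the transverse structure at {\em every} point of $\Sigma$ is that of $\mathfrak{sl}_2$.
\end{lem}
{\em Proof.} By (i), near any point of $\Sigma$ we can choose $\mu$ so that $\theta=df$ and $f|_\Sigma=0$. Thus $J$ is the Jacobian ideal of $f$.

Consider first a general slice along a component $Y$ of $\Sigma$. At a general point of $Y$ the Milnor fibre of $f$ is homotopy equivalent to that of its restriction to a transversal $\C^3$, see e.g.\ \cite{mas}. So $F_c$ is connected, and $b$ is the Milnor number of this restriction.

Let $\sigma$ be the symplectic form on the leaves. The forms $\beta_j=\nu_j/df$ from (ii) are closed on the leaves. By means of $\sigma$ they correspond to cocycles $B_j$ tangent to the leaves, which extend across $Y$ by Hartogs' theorem. If the slice has dimension three, each $B_j$ is a function times $P$, and hence is Poisson. Under either hypothesis we thus have $B_j=L_{\tau_j}(P)$.

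Since $B_j\,df=0$, the function $\tau_j(f)$ is a Casimir function, so it equals a constant $\phi_j(c)$ on $F_c$. The flow of $\tau_j$ then permutes the fibres, and $L_{\tau_j}\sigma=\pm\beta_j$ on them. For any continuous family of two-cycles $\gamma(c)\subset F_c$ we get
$$
\int_{\gamma(c)}\beta_j=\pm\,\phi_j(c)\,\frac{d}{dc}\int_{\gamma(c)}\sigma .
$$
So the classes of all $\beta_j$ are proportional, and $b=1$. Hence near a general point of $\Sigma$ the function $f$ is a sum of three squares of coordinates. In particular, $f\in J^2$ there.

Now take the slice at an arbitrary point of $\Sigma$, and let $\mathfrak m$ be the maximal ideal of its origin. By (iii), $J^2$ has no embedded components, so $f\in J^2$ at the origin as well. If $f$ has order $d$, then $J\subset\mathfrak m^{d-1}$. Hence $d\geq2(d-1)$, that is, $d\leq2$.

On the other hand, $P$ vanishes at the origin, so $J\subset\mathfrak m^m$ and $d\geq m+1$. Therefore $m=1$. The slice has dimension three, and its origin is an isolated point of $\Sigma$. By the previous paragraphs it is a Morse point of $f$. So the linear part of $P$ is $\mathfrak{sl}_2$, and $P$ is linearizable by \cite{conn}. $\square$

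\section{When is every compatible structure a Lie derivative?}\label{res}
\begin{prop}\label{class}
For a holomorphic Poisson bivector $P$ on a connected complex manifold the following conditions are equivalent:
\begin{itemize}
\item[(a)] $P$ is elementary at every point;
\item[(b)] at every point, each germ $B$ with $[B,P]=0$ has the form $L_\tau(P)$;
\item[(c)] the property in (b) holds outside a closed analytic subset of codimension at least four.
\end{itemize}
Under these conditions the Poisson bivectors compatible with $P$ are locally described by (\ref{main}).
\end{prop}
{\em Proof.} Proposition~\ref{suff} shows that (a) implies (b) and gives the last claim. Clearly (b) implies (c).

Assume (c), with exceptional set $T$. Then $P^m\not\equiv0$ by Section~\ref{defs}, and $P$ is elementary outside $\Sigma$. By Lemma~\ref{divisor}, $\Sigma'$ has no component of codimension one, and $P$ is elementary outside $\Sigma'$. By (\ref{height}), no component of $\Sigma'$ lies in $T$. Lemmas~\ref{even}, \ref{odd} and~\ref{three} now exclude the components of codimension two.

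If $n$ is odd, Lemma~\ref{codim3} gives (a). If $n$ is even, the hypersurface $\Sigma$ is smooth in codimension one and hence normal. As $P$ is a cocycle, Lemma~\ref{normal} gives $\Sigma'\subset T$. So $\Sigma'$ is empty. $\square$

\medskip
Codimension four in (c) cannot be replaced by three. The structure on $\C^3$ with $\theta=d(x^2+y^2+z^3)$ satisfies (H) except at the origin, where it is not elementary.

\begin{prop}\label{literal}
Assume that $\dim\ker P\leq3$ everywhere, or that $n$ is even and the zero set of $P^{n/2}$ is a normal hypersurface. Then the following conditions are equivalent:
\begin{itemize}
\item[(a)] $P$ is elementary at every point;
\item[(d)] at every point, each germ of a Poisson bivector compatible with $P$ has the form $L_\tau(P)$;
\item[(e)] at every point, these germs are exactly the solutions $\tilde P$ of (\ref{main}).
\end{itemize}
With no assumption on $P$, condition (d) implies that $P$ is elementary outside an analytic subset of codimension at least two.
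\end{prop}
{\em Proof.} By Proposition~\ref{suff}, (a) implies (e), and (e) obviously implies (d). Assume (d). Then $P^m\not\equiv0$, and Lemma~\ref{divisor} gives the last claim.

If $n$ is even and $\Sigma$ is normal, we apply Lemma~\ref{normal}, since $P$ is compatible with itself. If $n$ is even and $\dim\ker P\leq3$, the slices have dimension at most two. Every bivector on them is Poisson, so (H) holds and Proposition~\ref{class} applies. If $n$ is odd and $\dim\ker P\leq3$, the slices at points of $\Sigma$ have dimension three. Lemmas~\ref{three} and~\ref{codim3} then give (a). $\square$

\medskip
Recall that a vector field $X$ is {\em locally bi-Hamiltonian} with respect to compatible Poisson bivectors $P$ and $\tilde P$ if $L_X(P)=L_X(\tilde P)=0$. The criterion of \cite{ser} for this property now extends to the following case, which includes equilibria at singular points of $P$.

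\begin{cor}
Let $P$ be elementary everywhere, and let $L_X(P)=0$. Near a given point, $X$ is locally bi-Hamiltonian with respect to $P$ and some $\tilde P\neq0$ if and only if there are local vector fields $\tau$ and $\tilde\tau$ with
$$
L_\tau(P)\neq0,\qquad L_X(L_\tau(P))=0,\qquad L_\tau^2(P)=L_{\tilde\tau}(P).
$$
\end{cor}

\noindent{\bf Remark 1}
It is essential that (b) is required at all points. At the origin of $\mathfrak{sl}_3^*$, property (H) holds by \cite{conn}, but it fails at the nearby regular points, where $\dim\ker P=2$.

\medskip
\noindent{\bf Remark 2}
Proposition~\ref{suff} remains true for smooth real structures with transverse type $0$, $\mathbb R$, $\mathfrak{aff}(1)$ or $\mathfrak{so}(3)$, see \cite{dz} for the last case. The smooth classification must differ from the holomorphic one, because the second smooth cohomology of $\mathfrak{sl}_2^*(\mathbb R)$ is nonzero \cite{mz}.

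\section{Conclusions}
We have found all holomorphic Poisson structures whose second Lichnerowicz--Poisson cohomology is locally trivial at every point. Beyond the class treated in \cite{ser}, only two singularities can occur, one with $\dim\ker P=2$ and one with $\dim\ker P=3$. In particular, no structure with $\dim\ker P\geq4$ at some point has this property. Any failure of the property is already visible on a subvariety of codimension at most three.

Two questions remain open. First, outside the cases of Proposition~\ref{literal}, the obstructing cocycles in Lemmas~\ref{even}, \ref{odd} and~\ref{codim3} need not be Poisson bivectors. We therefore do not know whether (d) implies (a) in full generality. Second, our proofs of necessity use complex analysis throughout, and we have not obtained a classification in the smooth category.

\end{document}
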